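\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Energy loss, currents and entropy production in adiabatically rocked ratchets of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for uniform friction, the energy loss of an adiabatically rocked overdamped ratchet increases strictly with temperature, for every periodic potential and every driving waveform. The proof rests on a representation of the inverse mobility as a sum of monotone terms. It yields a sharp bound on the total height of the current peaks and, for two-level drives, a complete description of the attainable curves of current against energy loss. Up to a scale factor, the current can approximate any function of temperature on a finite range while the entropy production keeps a single peak. For every nonuniform friction profile, in contrast, some potential gives a peak in the energy loss. For the sinusoidal frictional ratchet below threshold we find the exact condition for such a peak.
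\end{abstract}

\maketitle

\section{Introduction}

A Brownian particle in a periodic potential can acquire a net velocity from a force whose time average is zero \cite{reiman}. The simplest example is the slowly rocked ratchet, which follows the stationary state of the instantaneous tilt. Its current typically passes through a maximum as the temperature is raised, and this invites comparison with stochastic resonance (SR). Stochastic energetics \cite{sekimoto,kamegawa} provides a test, because in bistable systems SR appears as a peak in the energy absorbed from the drive \cite{iwai}.

Krishnan and Jayannavar \cite{KJ} applied this test to seven adiabatically rocked ratchets. From the computed curves they concluded that the energy loss grows monotonically with temperature, so that the current peaks are not resonances. They also found a single peak in the entropy production, unrelated to the peaks of the current, even when the current reverses twice.

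Behind the first observation lies an older question, namely whether the drift velocity under a constant force can peak as a function of noise strength \cite{hu}. Dan, Mahato and Jayannavar showed that it can when the friction depends on position \cite{dan}. For uniform friction there are closed forms for special potentials, such as the sinusoid \cite{risken}, and a speeding up by weak noise has been derived for running phase oscillators \cite{moro}. Kondratyev, Urbano and Vorotnikov justified the adiabatic limit rigorously and gave criteria for the direction of transport \cite{KUV}. Recent work bounds the entropy production in a tilted potential at a given temperature \cite{guo}. We know of no proof of monotonicity in temperature for a general potential. As for the current, it is known that reversals can be tailored through the potential \cite{reiman,kostur}, and up to four reversals with temperature occur in a sawtooth driven by three-level noise \cite{tammelo}. These works do not determine which currents are compatible with a given behaviour of the dissipation.

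Here we treat all potentials at once. For uniform friction we prove that the mobility and the energy loss are strictly increasing in temperature (Result 1). This restricts the current, and for two-level drives we show that it is the only restriction on the curve of current against energy loss (Result 2). We then prove that a single entropy peak is compatible with any shape of the current (Result 3). Finally we show that uniform friction is necessary in Result 1, and we settle the sinusoidal frictional ratchet below threshold (Result 4). In particular, the monotonicity reported in Ref.~\cite{KJ} fails at sufficiently high temperature for two of the seven parameter sets used there.

\section{The Model}

We consider an overdamped particle whose probability density obeys
\begin{equation}
\frac{\partial P}{\partial t}=\frac{\partial}{\partial q}\,\frac{1}{\gamma(q)}
\Big[T\frac{\partial P}{\partial q}+\big(V'(q)-F(t)\big)P\Big],
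\label{fp}
\end{equation}
with $k_B=1$ and $\beta=1/T$. The potential $V$ is any nonconstant Lipschitz function of period $2\pi$. The friction $\gamma$ is smooth, positive and $2\pi$-periodic. A bar denotes the average over a spatial period, and we choose units in which $\overline\gamma=1$. The drive $F(t)$ is bounded and periodic, has zero mean and does not vanish identically. Angular brackets denote its time average. Reference~\cite{KJ} treats the family
\begin{equation}
V=-\sin q-\frac{\mu}{4}\sin 2q,\qquad \gamma=1-\lambda\sin(q+\phi),\qquad 0\le\lambda<1,
\label{family}
\end{equation}
with a drive taking the two values $F_0(1+\epsilon)/(1-\epsilon)$ and $-F_0$.

For constant $F$ the stationary current $j$ satisfies $\gamma j=(F-V')P-TP'$, with $P$ normalized on one period. We define the mobility $m=2\pi j/F$ and its inverse $r=1/m$. In the adiabatic limit the mean current, the energy loss and the entropy production are \cite{kamegawa,KJ}
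\begin{equation}
\langle j\rangle=\frac{\langle F\,m(F,T)\rangle}{2\pi},\qquad
E_L=\langle Fj\rangle=\frac{\langle F^2m(F,T)\rangle}{2\pi},\qquad S_p=\frac{E_L}{T}.
\label{obs}
\end{equation}
We keep the normalization of Ref.~\cite{KJ}, in which the mechanical power is $2\pi E_L$.

For $F>0$ the periodic solution is $P(x)=\beta j\int_0^\infty\gamma(x+y)\,e^{\beta[V(x+y)-V(x)-Fy]}dy$. Normalizing it gives the classical formula of Stratonovich \cite{risken,dan},
\begin{equation}
r=\beta F\int_0^\infty e^{-\beta Fy}\,C(y)\,dy,\qquad
C(y)=\overline{\gamma(x+y)\,e^{\beta[V(x+y)-V(x)]}},
\label{strat}
\end{equation}
where the bar averages over $x$. Negative $F$ is reduced to positive $F$ by the reflection $q\to-q$. Since $C$ is periodic, both signs are covered by
\begin{equation}
r=\int_0^{2\pi}e^{-\beta Fy}C(y)\,dy\Big/\int_0^{2\pi}e^{-\beta Fy}dy .
\label{cell}
\end{equation}
Thus $r$ is positive and analytic in $(F,\beta)$, and it equals $1$ at $\beta=0$. In particular we may differentiate under the time averages in Eq.~(\ref{obs}).

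We also need a standard bound. Dividing the stationary equation by $P$ and averaging gives $j\,\overline{\gamma/P}=F$. By the Cauchy--Schwarz inequality,
\begin{equation}
r=\overline{P}\;\overline{\gamma/P}\ \ge\ \Big(\overline{\sqrt\gamma}\Big)^2 .
\label{cs}
\end{equation}
For $\gamma=1$, equality would require $P$, and hence $V$, to be constant. For uniform friction, therefore, $0<m<1$.

We say that a force $F\ne0$ \emph{leaves a barrier} if the tilted potential $U(q)=V(q)-Fq$ rises somewhere in the direction of $F$. In that case Eq.~(\ref{strat}) shows that $r$ grows exponentially as $\beta\to\infty$. A drive is \emph{subthreshold} if all its nonzero values leave a barrier. For such a drive $E_L\to0$ as $T\to0$, by Eq.~(\ref{cs}) and dominated convergence.

\section{Results and Discussions}

We take the friction to be uniform in Results 1 and 2 and in the second part of Result 3. We then turn to inhomogeneous systems. Throughout, $[z]_+=\max(z,0)$.

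\medskip
\noindent\textbf{Result 1 (energy loss).} \emph{Let $\gamma=1$. For $F>0$ and every potential,}
\begin{equation}
\frac1m=1+2\sum_{k=1}^\infty\frac{F^2|c_k|^2}{F^2+k^2T^2}
+\frac{2F}{T}\int_0^\infty\overline{\sinh\frac{[U(x+y)-U(x)]_+}{T}}\;dy ,
\qquad c_k=\overline{e^{ikU/F}} .
\label{main}
\end{equation}
\emph{Consequently $\partial m/\partial T>0$ for all $F\neq0$ and $T>0$, and $dE_L/dT>0$ for every drive.}

\medskip
Note that $e^{ikU/F}$ is periodic and that the $c_k$ do not depend on $T$. To derive Eq.~(\ref{main}), put $z=U(x')-U(x)$ and write Eq.~(\ref{strat}) as
\[
r=\frac{\beta F}{2\pi}\int_0^{2\pi}dx\int_x^\infty dx'\,e^{\beta z}.
\]
We split the integrand by the identity
\begin{equation}
e^{\beta z}=e^{-\beta|z|}+2\sinh\big(\beta[z]_+\big).
\label{split}
\end{equation}
The second term gives the last term of Eq.~(\ref{main}).

The first term is insensitive to the order of $x$ and $x'$. Indeed, the shift $x\to x-y$ shows that $\int_0^{2\pi}e^{-\beta|U(x+y)-U(x)|}dx$ is even in $y$. We may therefore extend the $x'$ integral to the whole line and divide by two. Folding the line into one period with $U(x'+2\pi n)=U(x')-2\pi Fn$, we obtain the contribution
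\[
r_1=\frac{\beta F}{4\pi}\int_0^{2\pi}dx\int_0^{2\pi}dx'\sum_{n\in\mathbb Z}e^{-\beta|z-2\pi Fn|}.
\]
The sum is periodic in $z$ and has the absolutely convergent Fourier series
\[
\pi\beta F\sum_{n\in\mathbb Z}e^{-\beta|z-2\pi Fn|}=\sum_{k\in\mathbb Z}\frac{F^2\,e^{ikz/F}}{F^2+k^2T^2}.
\]
Since $e^{ikz/F}=e^{ikU(x')/F}e^{-ikU(x)/F}$, the double integral factorizes, and $r_1=\sum_kF^2|c_k|^2/(F^2+k^2T^2)$. With $c_0=1$ and $|c_{-k}|=|c_k|$ this proves Eq.~(\ref{main}).

We may differentiate Eq.~(\ref{main}) term by term, because $|c_k|\le1$ and the last integrand vanishes for $y>(\max V-\min V)/F$. Apart from the constant $1$, each term either vanishes identically or has a strictly negative $T$ derivative. They cannot all vanish, since $m<1$. Hence $\partial m/\partial T>0$. Reflection covers $F<0$, and Eq.~(\ref{obs}) gives $dE_L/dT>0$. This completes the proof.

The last term of Eq.~(\ref{main}) is present exactly when there is a barrier, and it carries the Arrhenius behaviour. The sum describes the remaining delay caused by the corrugation. Noise reduces each of them separately, however many wells the unit cell contains. No adiabatic ratchet with uniform friction can therefore show SR in its input energy.

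Periodicity is not essential to the argument. Let $U$ be any continuous potential on $[0,\ell]$, with a reflecting wall at $0$. The mean first passage time from $0$ to $\ell$ is $\Theta=\beta\iint_{0<x<x'<\ell}e^{\beta z}\,dx\,dx'$ \cite{risken}. Equation~(\ref{split}) and the Fourier transform of $e^{-\beta|z|}$ give
\[
\Theta=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,\frac{\big|\int_0^\ell e^{i\omega U(x)}dx\big|^2}{1+\omega^2T^2}
+2\beta\iint_{0<x<x'<\ell}\sinh\big(\beta[z]_+\big)\,dx\,dx' ,
\]
which decreases strictly with $T$. Agudov and Spagnolo noted this behaviour for a piecewise linear potential \cite{agudov}.

\medskip
We now ask what Result 1 implies for the current. Let $m_+$ and $m_-$ be the averages of $m(F(t),T)$, weighted by $|F(t)|$, over the times when $F>0$ and $F<0$ respectively. Since $\langle F\rangle=0$,
\begin{equation}
\langle j\rangle=J\,(m_+-m_-),\qquad J=\frac{\langle|F|\rangle}{4\pi}.
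\label{jm}
\end{equation}
For a two-level drive with values $F_+$ and $-F_-$, where $F_\pm>0$, we also have $E_L=J(F_+m_++F_-m_-)$. The pair $(m_+,m_-)$ then determines $(E_L,\langle j\rangle)$, and conversely. By a \emph{lobe} of the current we mean a maximal temperature interval on which $\langle j\rangle\neq0$. Its \emph{height} is the supremum of $|\langle j\rangle|$ on that interval.

\medskip
\noindent\textbf{Result 2 (currents).} \emph{Let $\gamma=1$.}

(a) \emph{For every potential and every drive, the heights $h_i$ of the lobes satisfy}
\begin{equation}
\sum_ih_i\le\frac{\langle|F|\rangle}{4\pi}.
\label{sumrule}
\end{equation}
\emph{For a two-level drive, moreover,}
\begin{equation}
-\frac1{F_-}\frac{dE_L}{dT}<\frac{d\langle j\rangle}{dT}<\frac1{F_+}\frac{dE_L}{dT}.
\label{slope}
\end{equation}

(b) \emph{Fix a two-level drive, a tolerance $\eta>0$ and any two sequences $0<a_1^\pm<\dots<a_N^\pm<1$. There are a piecewise linear potential and temperatures $T_1<\dots<T_N$ such that $|m_\pm(T_k)-a_k^\pm|<\eta$ for all $k$, and $m_\pm\to a_1^\pm$ as $T\to0$.}

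\medskip
By Result 1, both $m_+$ and $m_-$ increase strictly to $1$. Equation~(\ref{slope}) is the statement $dm_\pm/dT>0$ written in terms of $E_L$ and $\langle j\rangle$. For Eq.~(\ref{sumrule}), put $M=\min(m_+,m_-)$ and consider a lobe $(T',T'')$. At its upper end $m_+=m_-=M$, also when $T''=\infty$. Inside the lobe, therefore, $|m_+-m_-|\le M(T'')-M(T')$, with limits understood at $0$ and $\infty$. The lobes are disjoint and $M$ increases within $[0,1]$, so summing proves part (a).

For part (b) we first design a single tooth. Let $f$ be a function of period $1$ that equals $1/\xi$ on an interval of length $\xi/(\xi+\zeta)$ and $-1/\zeta$ on the rest of the period. Its mean is zero. If $F_+\xi>1$ and $F_-\zeta>1$, then $-F_-<f<F_+$ and
\[
\int_0^1\frac{dx}{1\mp f/F_\pm}=1+A^\pm,\qquad
\frac1{A^+}=(F_+\xi-1)(F_+\zeta+1),\qquad
\frac1{A^-}=(F_-\xi+1)(F_-\zeta-1).
\]
Any pair $A^\pm>0$ can be obtained. Indeed, the last two equations are linear in $\xi\zeta$ and $\xi-\zeta$, and they give
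\[
(F_++F_-)\,\xi\zeta=\frac{1+1/A^+}{F_+}+\frac{1+1/A^-}{F_-}>0 .
\]
They therefore have a solution with $\xi,\zeta>0$, and positivity of $A^\pm$ forces $F_+\xi>1$ and $F_-\zeta>1$.

Set $a^\pm_{N+1}=1$, and let $f_i$ be the tooth with $A_i^\pm=N(1/a_i^\pm-1/a_{i+1}^\pm)$. Divide the unit cell into $N$ equal blocks. For a large integer $K$, fill block $i$ with $K^{2(N-i)+1}$ teeth of length $\ell_i=(2\pi/N)K^{2i-2N-1}$. That is, take $V'(x)=f_i(x/\ell_i)$ in block $i$. This defines a continuous periodic potential. Choose $T_k=K^{2k-2N-2}$. As $K\to\infty$ all the $T_k$ tend to zero, while $\ell_i/T_k\to0$ for $i<k$ and $\ell_i/T_k\to\infty$ for $i\ge k$.

The substitution $y=sT/F_\pm$ in Eq.~(\ref{strat}) gives
\begin{equation}
\frac1{m_\pm}=\int_0^\infty ds\;e^{-s}\;\overline{\exp\big(\pm s\,\hat f/F_\pm\big)},
\label{window}
\end{equation}
where $\hat f$ is the mean of $V'$ over the window between $x$ and $x\pm sT/F_\pm$. There is a $b<1$, independent of $K$, with $\pm\hat f/F_\pm\le b$. Dominated convergence therefore applies.

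Fix $s>0$ and $T=T_k$. In a block with $i<k$ the window covers many teeth, so $\hat f\to0$. In a block with $i\ge k$ it lies within one linear piece, so $\hat f=V'(x)$. Both statements hold outside a set of $x$ whose measure tends to zero as $K\to\infty$. Hence
\[
\frac1{m_\pm(T_k)}\longrightarrow\frac1N\Big[k-1+\sum_{i\ge k}(1+A_i^\pm)\Big]=\frac1{a_k^\pm}.
\]
If instead $T\to0$ at fixed $K$, then $\hat f\to V'(x)$ almost everywhere in all blocks, and Eq.~(\ref{window}) tends to $1/a_1^\pm$. This proves part (b).

Between consecutive $T_k$, monotonicity confines the point $(m_+,m_-)$ to the rectangle spanned by its two end values. Taking $N$ large, we can thus approximate arbitrarily well any continuous path in the unit square that is nondecreasing in both coordinates and ends at $(1,1)$. For two-level drives this describes the attainable curves of current against energy loss completely, up to closure. They are subject only to Eq.~(\ref{slope}), to the range $0\le m_\pm\le1$ and to the high-temperature end point.

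In particular, take any positive $h_1,\dots,h_N$ with sum $J$. Consider the staircase that starts at the origin and makes excursions from the diagonal, on alternate sides, with steps $h_i/J$. It yields a current with $N$ lobes of alternating sign whose heights are arbitrarily close to the $h_i$. So Eq.~(\ref{sumrule}) is sharp for every number of reversals and for every way of sharing the total among the peaks.

\medskip
We next consider the entropy production. By Eqs.~(\ref{obs}) and (\ref{strat}), $S_p=\langle\sigma_F\rangle$, where for $F>0$
\begin{equation}
\sigma_F=\frac{F}{2\pi R(\beta)},\qquad
R(\beta)=\int_0^\infty\overline{\gamma(x+y)\,e^{\beta[U(x+y)-U(x)]}}\;dy .
\label{R}
\end{equation}

\noindent\textbf{Result 3 (entropy production).}

(a) \emph{For any potential, any friction and $F\ne0$, we have $\partial_\beta^2\ln\sigma_F<0$. If $F$ leaves a barrier, $\sigma_F$ has exactly one critical point, a nondegenerate maximum. Otherwise $\sigma_F$ decreases strictly with $T$.}

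(b) \emph{Let $\gamma=1$. Let $V_0$ be a smooth even potential that vanishes on an interval $(-d,d)$, and let the drive be a subthreshold square wave $\pm F_0$. Denote by $T_*$ the position of the entropy peak for $V_0$. Let $g$ be any smooth function on a compact interval $I\subset(0,\infty)$, and let $\eta>0$. Then there is a smooth odd periodic $W$ such that, for all sufficiently small $\delta>0$, the potential $V_0+\delta W$ has the following properties. On $0<T<\infty$, $S_p$ has exactly one critical point, a maximum within $\eta$ of $T_*$. On $I$, the function $\langle j\rangle/\delta$ and its first two $T$ derivatives differ from those of $g$ by less than $\eta$.}

\medskip
For part (a), observe that $(\ln R)''$ is the variance of $U(x+y)-U(x)$ under the normalized integrand of Eq.~(\ref{R}). It is therefore positive. As $\beta\to0$, $R\simeq1/(\beta F)\to\infty$. With a barrier, $R\to\infty$ also as $\beta\to\infty$, so $\ln R$ has exactly one critical point. Without a barrier the exponent is nonpositive and $R$ decreases with $\beta$. This proves part (a).

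For part (b), write $F=F_0$ and take $W$ supported, within the unit cell, in $(-d,d)$. Differentiating Eq.~(\ref{strat}) at $\delta=0$ gives $\partial_\delta r=\beta\,\overline{W(w-u)}$, where
\[
u(x)=\beta F\int_0^\infty e^{-\beta Fy}e^{\beta[V_0(x+y)-V_0(x)]}dy,\qquad
w(x)=\beta F\int_0^\infty e^{-\beta Fy}e^{\beta[V_0(x)-V_0(x-y)]}dy .
\]
Because $V_0$ is even and vanishes on $(-d,d)$, for $|x|<d$ these reduce to
\[
u=1+B_+e^{\beta Fx},\qquad w=1+B_-e^{-\beta Fx},\qquad
B_\pm=\beta F\int_0^\infty e^{-\beta Fy}\big(e^{\pm\beta V_0(y)}-1\big)dy .
\]
The odd part of $w-u$ is $-B\sinh\beta Fx$, with
\[
B=B_++B_-=2\beta F\int_0^\infty e^{-\beta Fy}\big(\cosh\beta V_0(y)-1\big)dy>0 .
\]
Reflection gives $m_-(\delta)=m_+(-\delta)$. Writing $r_0$ for the inverse mobility in $V_0$, we find from Eq.~(\ref{jm})
\begin{equation}
\langle j\rangle=\delta\,H(T)\int_{-d}^dW(x)\sinh(\beta Fx)\,dx+O(\delta^3),\qquad
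H=\frac{\beta FB}{4\pi^2r_0^2}>0 .
\label{lin}
\end{equation}
By analyticity the error estimate holds in $C^2(I)$.

Let $\chi\ge0$ be a smooth even bump of unit integral supported in $(-d,d)$. For $W=-\chi^{(2k+1)}$ the integral in Eq.~(\ref{lin}) equals $(\beta F)^{2k+1}\int\chi\cosh(\beta Fx)\,dx$. This tends to $(\beta F)^{2k+1}$ in $C^2(I)$ as the support of $\chi$ shrinks. Odd polynomials in $\beta$ are dense in $C^2(I)$, by the Weierstrass theorem in the variable $\beta^2$. A finite linear combination of such $W$ therefore approximates $g/H$ as closely as we wish. This proves the statement about the current.

With $W$ fixed, consider $S_p=(\sigma_F+\sigma_{-F})/2$ as a function of $\beta$. At $\delta=0$ the two terms coincide, and they have a nondegenerate maximum at $1/T_*$. Choose a small closed interval around this point on which their second derivative is negative. For small $\delta$, both terms still have a negative second derivative on this interval, a positive slope at its left end and a negative slope at its right end. By part (a), both slopes are then positive everywhere to the left of the interval and negative everywhere to its right. Their sum has exactly one critical point, which lies in the interval. This completes the proof.

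One may take for $V_0$ a sinusoid with a slightly flattened minimum. Result 3(b) then places any finite number of current peaks and reversals arbitrarily close to prescribed temperatures, while the single entropy peak hardly moves. This gives a precise form to the absence of correlation observed in Ref.~\cite{KJ}.

A current peak can also coincide exactly with the entropy peak. Choose two positive functions $g_0,g_1$ with negative second derivatives and with maxima inside $I$ on opposite sides of $T_*$. Interpolate linearly between the corresponding perturbations $W$. For small $\eta$ and $\delta$, the unique current maximum in $I$ and the entropy maximum move continuously and exchange their order. They must therefore meet.

\medskip
Finally we allow the friction to vary. Let $E_\infty=\langle F^2\rangle/2\pi$ and $\kappa=\overline{\gamma V}-\overline\gamma\,\overline V$.

\medskip
\noindent\textbf{Result 4 (inhomogeneous friction).}

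(a) \emph{If $\kappa<0$ and the drive is subthreshold, $E_L$ attains a maximum at a finite temperature, with $E_\infty<\max E_L\le E_\infty/(\overline{\sqrt\gamma})^2$. For every nonconstant $\gamma$ and every drive there is a potential for which this happens.}

(b) \emph{For the family (\ref{family}) with $\mu=0$ and any drive with $\sup|F|<1$, $E_L$ is strictly increasing in $T$ if $\lambda\cos\phi\ge0$, and it has a peak if $\lambda\cos\phi<0$.}

\medskip
For small $\beta$ we have $C=1+O(\beta)$, and the normalized weight in Eq.~(\ref{cell}) is $1/2\pi+O(\beta)$. Hence $r=1+\kappa\beta+O(\beta^2)$, uniformly for bounded $F$, and
\begin{equation}
E_L=E_\infty\big[1-\kappa/T+O(T^{-2})\big].
\label{highT}
\end{equation}
If $\kappa<0$, then $E_L$ approaches $E_\infty$ from above. Since $E_L\to0$ as $T\to0$, it has a maximum, which is bounded by Eq.~(\ref{cs}). For a given nonconstant $\gamma$, the potential $V=-A\gamma$ with $A$ large has $\kappa<0$ and makes the drive subthreshold. This proves part (a). For the family (\ref{family}), $\kappa=\frac12\lambda\cos\phi$ for every $\mu$, which gives the second half of part (b).

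For the first half, put $\lambda_c=\lambda\cos\phi\ge0$, $\lambda_s=\lambda\sin\phi$ and $s=\sin(y/2)$. Shifting $x\to x-y/2$ in Eq.~(\ref{strat}) gives, in terms of modified Bessel functions,
\[
C=I_0(2\beta s)+\lambda\sin\Big(\frac y2+\phi\Big)I_1(2\beta s)
=\sum_{n\ge0}\Big(1+\lambda_cnT+\lambda_sT\frac{d}{dy}\Big)\frac{(\beta s)^{2n}}{(n!)^2}.
\]
Let $t_n=\beta F\int_0^\infty e^{-\beta Fy}(\beta s)^{2n}dy/(n!)^2$. We have $d^2s^{2n}/dy^2=n(n-\frac12)s^{2n-2}-n^2s^{2n}$. Two integrations by parts give a recursion for $t_n$, and one more evaluates the $\lambda_s$ term. The outcome is
\begin{equation}
r=1+(1+\lambda_sF)\sum_{n\ge1}t_n+\lambda_c\,T\sum_{n\ge1}n\,t_n,\qquad
t_n=\prod_{k=1}^n\frac{2k-1}{2k\,(F^2+k^2T^2)} .
\label{series}
\end{equation}
By analyticity this holds for both signs of $F$. For $\lambda=0$ it is the series of the classical Bessel function solution \cite{risken,guo}. The first sum has a negative $T$ derivative, and $1+\lambda_sF>0$. It remains to show that $T\sum nt_n$ is nonincreasing for $0<|F|<1$.

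Put $\theta=T^2/F^2$ and $p_n=nt_n$. Then
\[
-\frac{d}{dT}\Big(T\sum_np_n\Big)=\sum_np_n(L_n-1),\qquad L_n=2\sum_{k=1}^n\frac{k^2\theta}{1+k^2\theta}.
\]
If $\theta\ge1$, every $L_n\ge1$ and we are done. Let $\theta<1$. From Eq.~(\ref{series}) and $F^2<1$,
\[
n\,[1+(n+1)^2\theta]\,p_{n+1}=(n+\tfrac12)\,p_n/F^2\ \ge\ (n+\tfrac12)\,p_n .
\]
Multiply by $\psi_{n+1}$, where $\psi_n=[1+\frac57n(n-1)\theta]^{-1}$, and sum over $n\ge1$. This gives
\[
\sum_np_nG_n\ge0,\qquad G_n=(n-1)(1+n^2\theta)\,\psi_n-(n+\tfrac12)\,\psi_{n+1}.
\]
It therefore suffices to prove $\frac32(L_n-1)\ge G_n$ for each $n$. With $X=n(n+1)\theta$ and $\rho=(n-1)/(n+1)$,
\[
G_n+\frac32=\frac{(2n+5)\rho X}{7+5\rho X}+\frac{5(2n+1)X}{2(7+5X)} .
\]
The Cauchy--Schwarz inequality, together with $\sum_{k\le n}k^4\le\frac35n(n+1)\sum_{k\le n}k^2$, gives
\[
\frac32L_n\ge\frac{3\theta\,(\sum k^2)^2}{\sum k^2+\theta\sum k^4}\ge\frac{5(2n+1)X}{2(5+3X)} .
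\]
Subtracting, we obtain
\[
\frac32(L_n-1)-G_n\ge
\frac{X\,\big[210+(28n^2-58n+240)X+10(n-1)(2n-5)X^2\big]}{(n+1)(5+3X)(7+5X)(7+5\rho X)} .
\]
For $n\neq2$ all coefficients in the square bracket are nonnegative. For $n=2$ the bracket is $210+236X-10X^2$, which is positive because $X=6\theta<6$. Hence $\partial r/\partial T<0$ for $0<|F|<1$, and part (b) follows.

The maximum in Result 4 is the counterpart for rocked ratchets of the mobility peak found by Dan, Mahato and Jayannavar \cite{dan}. It occurs in the limit of zero driving frequency, so it does not reflect a matching of time scales. In an inhomogeneous medium, a peak in the input energy is thus not by itself evidence of synchronization with the drive.

These results decide six of the seven cases of Ref.~\cite{KJ}. For Figs.~1, 3 and 6 of that paper $\lambda=0$, and $E_L$ is strictly increasing by Result 1. For Fig.~5 we have $\mu=0$, $\phi=0.3\pi$ and force levels $0.7$ and $-0.3$, so the same holds by Result 4(b). For Figs.~2 and 7, however, $\lambda=0.9$ and $\phi=1.3\pi$ or $1.005\pi$, so $\kappa<0$. Both drives are subthreshold. In Fig.~2 the levels are $\pm0.5$ and $V'$ ranges over $[-1,1]$. In Fig.~7 they are about $0.61$ and $-0.3$, and $V'$ ranges over $[-3/4,3/2]$. In these two cases $E_L$ has a maximum and decreases at high temperature. For Fig.~4, which has $\mu=1$ and $\kappa>0$, we have not proved monotonicity over the whole temperature range.

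In conclusion, the energy loss of an adiabatically rocked ratchet increases with temperature for all potentials if and only if the friction is uniform. In that case the current peaks obey the sharp bound (\ref{sumrule}), and for two-level drives the attainable curves of current against energy loss are completely characterized. The entropy production at a fixed tilt has at most one peak, and a single peak in $S_p$ places no restriction on the shape of the current over a finite range of temperature. We do not claim that $S_p$ has a single peak for every ratchet. All these statements concern overdamped motion in one dimension under adiabatic driving. With inertia and a fast drive, SR in the input energy has been reported \cite{saikia}, and it remains to be determined how far the monotonicity extends to finite frequencies in the overdamped case.

\end{document}
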